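\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PV}{\mathrm{P.V.}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[]{Large time behavior for fractional Hamilton-Jacobi equations on bounded domains: an anomalous exponent.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of the Cauchy-Dirichlet problem for $u_t+(-\Delta)^s_\Omega u+|Du|^m=f$, where $(-\Delta)^s_\Omega$ is the censored fractional Laplacian, in the whole range $1/2<s<1$, $1<m\le 2s$. Either the solution converges exponentially fast to a steady state, or it converges to the large solution of the ergodic problem after a function of time is subtracted. We find the asymptotics of this function, including the leading constant of its deviation from linear growth. The exponent of the deviation is not given by scaling: it comes from the root of a transcendental equation. It produces a new critical value $m_*(s)$, and the usual ergodic expansion holds exactly when the ergodic constant is negative and $m>m_*(s)$. As $s\to1$, $m_*(s)$ tends to $5/3$, whereas the threshold for the Laplacian is $3/2$.
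\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $\Omega\subset\R^N$ is a bounded domain of class $C^2$, $s\in(1/2,1)$ and $\sigma=2s$. We write $L$ for the \textsl{censored fractional Laplacian}
$$
Lv(x)=(-\Delta)^s_\Omega v(x)=C_{N,s}\,\PV\int_\Omega\frac{v(x)-v(y)}{|x-y|^{N+\sigma}}\,dy,
$$
where $C_{N,s}$ is the usual constant of $(-\Delta)^s$. For $1<m\le 2s$, we study the behavior as $t\to\infty$ of the solution to
\begin{equation}\label{CP}\tag{${\bf CP}$}
\left\{\begin{array}{rll}
u_t+Lu+|Du|^m&=f&\mbox{in }\Omega\times(0,\infty),\\
u&=g&\mbox{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)&=u_0&\mbox{in }\bar\Omega.
\end{array}\right.
\end{equation}
Here $f$ is bounded and locally H\"older continuous in $\Omega$, $g\in C(\partial\Omega)$, and $u_0\in C(\bar\Omega)$ agrees with $g$ on $\partial\Omega$. There is a unique viscosity solution $u\in C(\bar\Omega\times[0,\infty))$, see Proposition~\ref{wp}.

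Two stationary problems can describe the limit. One is the case $\rho=0$ of the Dirichlet problem
\begin{equation}\label{D}\tag{${\bf D_\rho}$}
LU+|DU|^m=f-\rho\quad\mbox{in }\Omega,\qquad U=g\quad\mbox{on }\partial\Omega.
\end{equation}
The other is the \textsl{ergodic problem} for a pair $(\phi,c)$,
\begin{equation}\label{E}\tag{${\bf E}$}
L\phi+|D\phi|^m=f-c\quad\mbox{in }\Omega,\qquad \phi(x)\to+\infty\quad\mbox{as }x\to\partial\Omega,
\end{equation}
which gives the solution $\phi+ct$ of the evolution equation.

For the Laplacian and $1<m\le2$, the ergodic problem was solved by Lasry and Lions~\cite{LL}, and the large time behavior was studied by Barles, Porretta and Tchamba~\cite{BPT}. With our sign convention, $u-ct$ converges when $c<0$ and $m>3/2$, and it can be unbounded when $c=0$ or $m\le3/2$. In the censored case, Quaas and Topp~\cite{QT} recently constructed an ergodic pair for $s+1/2<m\le2s$. They left the large time behavior open, and pointed to half-space Liouville theorems and finer boundary expansions as missing tools. We solve this problem here.

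Some notation is needed for the statements. Let $G_p(r)=(r^{-p}-1)/p$, $G_0(r)=-\log r$, and
\begin{equation}\label{defLambda}
\Lambda(p)=C_{1,s}\int_0^1\frac{G_p(t)\,(1-t^{\sigma-1+p})}{(1-t)^{1+\sigma}}\,dt,\qquad 1-\sigma<\re p<1.
\end{equation}
On $(1-\sigma,1)$ this function increases from $0$ to $+\infty$. Put
$$
\gamma=\frac{2s-m}{m-1},
$$
so that $\gamma<1$ exactly when $m>s+1/2$. In that case we define $a>0$, $\beta\in(\gamma,1)$ and $\theta\in(0,+\infty]$ by
\begin{equation}\label{defbeta}
a^{m-1}=\Lambda(\gamma),\qquad \Lambda(\beta)=m\,\Lambda(\gamma),\qquad \theta=\frac{\beta}{\gamma}-1 .
\end{equation}
By Lemma~\ref{lemLambda}, $\theta$ increases strictly from $0$ to $+\infty$ as $m$ runs over $(s+1/2,2s]$. We call $m_*=m_*(s)$ the value of $m$ for which $\theta=1$. It satisfies $(4s+1)/3<m_*<2s$.

Our first result describes how Dirichlet solutions turn into the large solution.

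\begin{teo}\label{teo1}
Let $s\in(1/2,1)$ and $1<m\le2s$. There is $c\in(-\infty,+\infty]$, independent of $g$, such that \eqref{D} has a solution $U_\rho\in C(\bar\Omega)$ if and only if $\rho<c$. This solution is unique, and $c=+\infty$ if and only if $m\le s+1/2$.

If $m>s+1/2$, there are a solution $\phi$ of \eqref{E} with this constant $c$, a constant $\kappa>0$ and numbers $R_\rho$ such that, as $\rho\nearrow c$, we have $U_\rho+R_\rho\to\phi$ locally uniformly and
$$
R_\rho=\left\{\begin{array}{ll}
(1+o(1))\Big(\dfrac{\kappa}{c-\rho}\Big)^{1/\theta}&\mbox{if }m<2s,\\[3mm]
\dfrac a\beta\log\dfrac{\kappa}{c-\rho}+o(1)&\mbox{if }m=2s.
\end{array}\right.
$$
\end{teo}

A formula for $\kappa$ is given in \eqref{kappa}. Our $\phi$ behaves like $aG_\gamma(\mathrm{dist}(\cdot,\partial\Omega))$ at the boundary, so by \cite[Theorem 1.2]{QT} the pair $(\phi,c)$ is the one found there. Adding a constant to $f$ adds the same constant to $c$. Hence all the cases in the next theorem, which is the main result, do occur.

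\begin{teo}\label{teo2}
Let $s\in(1/2,1)$ and $1<m\le2s$, let $u$ solve \eqref{CP}, and let $c,\phi,\kappa$ be as in Theorem~\ref{teo1}.

\smallskip\noindent
$(1)$ If $c>0$, and in particular for every $f$ when $m\le s+1/2$, then $u(\cdot,t)\to U_0$ uniformly in $\bar\Omega$ at an exponential rate.

\smallskip\noindent
$(2)$ If $c\le0$, there are a function $h$ independent of $u_0$ and a constant $K_\infty=K_\infty(u_0)$ such that
\begin{equation}\label{conv}
u(\cdot,t)-h(t)\to\phi+K_\infty\quad\mbox{locally uniformly and in }L^1(\Omega),\mbox{ as }t\to\infty.
\end{equation}
\begin{itemize}
\item {\bf Negative ergodic constant.} If $c<0$, then
$$
h(t)=ct-\left\{\begin{array}{ll}
\mathrm{const}+o(1)&\mbox{if }m_*<m\le2s,\\[2mm]
\dfrac{\kappa+o(1)}{|c|}\,\log t&\mbox{if }m=m_*,\\[4mm]
\dfrac{\kappa+o(1)}{(1-\theta)|c|^\theta}\;t^{1-\theta}&\mbox{if }s+1/2<m<m_*.
\end{array}\right.
$$
For $m_*<m<2s$, the function $u-ct$ exceeds its limit by $\frac{\kappa+o(1)}{(\theta-1)|c|^\theta}\,t^{1-\theta}$, locally uniformly.
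\item {\bf Zero ergodic constant.} If $c=0$, then $K_\infty=0$ for every $u_0$, and
$$
h(t)=\left\{\begin{array}{ll}
-(1+o(1))\,(\kappa\beta t/\gamma)^{\gamma/\beta}&\mbox{if }m<2s,\\[2mm]
-\dfrac a\beta\log(\kappa\beta t/a)+o(1)&\mbox{if }m=2s.
\end{array}\right.
$$
\end{itemize}
In particular, for $c\le 0$ the function $u-ct$ converges if $c<0$ and $m>m_*$, and tends to $-\infty$ in $\Omega$ otherwise.
\end{teo}

Let us explain the exponent $\beta$. On the half-line, the equation linearized at the blow-up profile $aG_\gamma$ has the singular solution $r^{-\beta}$. For the Laplacian one has $\Lambda(p)=1+p$, and \eqref{defbeta} gives $\beta=\gamma+1$. This solution is just the derivative of the profile, and $\theta=1$ corresponds to $m=3/2$. The censored operator does not commute with normal translations, and $r^{-\gamma-1}$ is not even integrable. Here $\beta<1$, and its value depends on the whole kernel.

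The limits $t\to\infty$ and $s\to1$ therefore do not commute. Indeed, $\Lambda(p)\to1+p$ as $s\to1$ for each $p\in[0,1)$. For fixed $\gamma<1/2$ and $s$ near $1$ this gives $\Lambda(2\gamma)<m\Lambda(\gamma)$, that is, $\theta>1$. Since $\theta<1$ whenever $\gamma\ge1/2$, we obtain $m_*(s)\to5/3$.

\subsection{Literature review and further discussion.}
The closest works are \cite{QT} and \cite{BPT}. For the Laplacian, the relation between \eqref{D} and \eqref{E} is also studied in \cite{Por}, gradient asymptotics of large solutions in \cite{PV}, and the superquadratic large time behavior in \cite{T}. For nonlocal equations, the expansion $u=ct+\phi+o(1)$ is known in the periodic setting \cite{BCCI,BKLT}, and for censored or Neumann problems in which the gradient term dominates the diffusion \cite{BT16,Gh}. In those results the ergodic solution is bounded. We know of no earlier result on the nonlocal large time problem when the ergodic solution blows up.

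The proof has three parts. First, the kernel of $L$ is bounded below on $\Omega\times\Omega$. Removing a constant from it turns \eqref{E} into a discounted problem, and \eqref{CP} into a discounted problem whose boundary value is driven by an ordinary differential equation. This is a PDE form of Doeblin's minorization and of Nummelin's splitting \cite{Num}. Second, the equation linearized at $\phi$ has an invariant measure, and we compute its boundary tail by a Mellin transform. The mechanism is that of the power tails of Kesten and Goldie \cite{Gol}, with $\beta$ as the Cram\'er root. Third, a Liouville theorem in the half-space identifies the boundary layer. Integrating the layer against the invariant measure gives $\kappa$.

The proofs use no result of \cite{QT}. They rely on stability and Perron's method for viscosity solutions \cite{BI,BCI}, the interior estimates recalled in Section~\ref{secreg}, and the Wiener-Ikehara theorem. We do not treat sources that blow up on $\partial\Omega$, which are allowed in \cite{QT}, nor the range $m>2s$.

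\smallskip
Section~\ref{sectec} contains barriers, regularity and comparison. Section~\ref{secdisc} studies the discounted problem. Theorem~\ref{teo1} is proved in Section~\ref{secerg}, and Theorem~\ref{teo2} in Section~\ref{seclt}.

\section{Technical lemmas}\label{sectec}

We fix $d\in C^2(\bar\Omega)$ with $0<d\le\min\{1,\mathrm{dist}(\cdot,\partial\Omega)\}$ in $\Omega$, equal to the distance near $\partial\Omega$. We also fix $\alpha\in(0,\sigma-1)$. The letters $C$ and $b$ denote large and small positive constants. We write $\bar v$ for the mean of $v$ over $\Omega$, and $L_1$ for the censored fractional Laplacian of $(0,\infty)$. A function is \textsl{classical} if it is locally in a H\"older class of order greater than $\sigma$ and is integrable against the kernel away from the diagonal.

Let $H(X)=|X|^m$. Since $1<m<2$, the gradient $H'$ is globally $(m-1)$-H\"older continuous, and
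\begin{equation}\label{breg}
0\le\cB(X,Y):=H(Y)-H(X)-H'(X)\cdot(Y-X)\le C|Y-X|^m,
\end{equation}
with $\cB(X,Y)=0$ only if $X=Y$. We use freely that $(\gamma+1)(m-1)=\sigma-1$ and $(\gamma+1)m=\gamma+\sigma$.

For $0\le q<1$ and $r\ge d(x)/2$ we have $\int_{\Omega\cap B_r(x)}d^{-q}\le Cr^{N-q}$. Summing over dyadic rings gives
\begin{equation}\label{tail}
\int_{\Omega\setminus B_{d(x)/2}(x)}\frac{d(y)^{-q}}{|x-y|^{N+\tau}}\,dy\le C\,d(x)^{-q-\tau},\qquad\tau>0.
\end{equation}
In particular, $|L\tilde g|\le Cd^{1-\sigma}$ for every $\tilde g\in C^2(\bar\Omega)$.

\subsection{Barriers.}
Part $(i)$ of the first lemma is a known computation, see \cite{BBC}.

\begin{lema}\label{lemLambda}
$(i)$ We have $L_1G_p=-\Lambda(p)r^{-p-\sigma}$. On $(1-\sigma,1)$, $\Lambda>0$, $\Lambda'>0$ and $\Lambda(1^-)=+\infty$.

\noindent
$(ii)$ If $m>s+1/2$, then $\Lambda(\beta+i\tau)\neq\Lambda(\beta)$ for every real $\tau\ne0$.

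\noindent
$(iii)$ The exponent $\theta$ increases continuously and strictly from $0$ to $+\infty$ for $m\in(s+1/2,2s]$, and $m_*>(4s+1)/3$.
\end{lema}

\begin{proof}
Since $G_p(rt)-G_p(r)=r^{-p}G_p(t)$, we have
$$
-L_1G_p=r^{-p-\sigma}C_{1,s}\,\PV\int_0^\infty G_p(t)|t-1|^{-1-\sigma}dt.
$$
The change $t\mapsto1/t$ on $(1,\infty)$ gives \eqref{defLambda}. Both factors in the numerator of \eqref{defLambda} are positive and increasing in $p$, and $(i)$ follows.

Next we write
$$
p\Lambda(p)=C_{1,s}\int_0^1\frac{(t^{-p}-1)+t^{\sigma-1}(t^p-1)}{(1-t)^{1+\sigma}}\,dt .
$$
For $p=\beta+i\tau$ with $\tau\neq0$, this shows that $\re(p\Lambda(p))<\beta\Lambda(\beta)=\re(p\Lambda(\beta))$, which gives $(ii)$.

In the last integrand, the coefficient of $p^k$, $k\ge1$, is a positive multiple of $1+(-1)^kt^{\sigma-1}>0$. Thus $\Lambda$ is a power series with positive coefficients on $[0,1)$, and $p\Lambda'(p)/\Lambda(p)$ is increasing. Consequently $\Lambda(k\gamma)/\Lambda(\gamma)$ increases with $\gamma$ for each $k>1$, as long as $k\gamma<1$. Since $m=(\gamma+\sigma)/(\gamma+1)$ decreases with $\gamma$, the ratio $\beta/\gamma$ decreases strictly with $\gamma$. It tends to $1$ as $\gamma\to1$ because $\beta<1$, and to $+\infty$ as $\gamma\to0$ because $\beta$ has a positive limit. Finally, $\theta=1$ forces $\gamma<1/2$, that is, $m>(4s+1)/3$.
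\end{proof}

\begin{lema}\label{flat}
Let $q\in(0,1)$ and $q'\in(0,\sigma-1)$. There are $\delta_0,C>0$ with the following property. If $r=d(x)<\delta_0$ and $F\in C^2((0,\infty);\mathbb C)$ satisfies $|F'(rt)|\le A(t^{-q-1}+t^{q'-1})$ for all $t>0$, then
$$
|L[F(d)](x)-L_1F(r)|\le CAr^{2-\sigma}.
$$
\end{lema}

\begin{proof}
The quantity $|F(rt)-F(r)|$ is at most $CAr|t-1|$ for $t\in[1/2,2]$, and at most $CAr(t^{-q}+t^{q'})$ for all $t$. Choose coordinates in which $x=re_N$ and $Dd(x)=e_N$. The $C^2$ map $y\mapsto z=(y',d(y))$ fixes $x$, and its differential there is the identity. For some $r_0$ independent of $x$, it maps a set $\Omega\cap\mathcal U$, with $\mathcal U\supset B_{r_0/2}(x)$, diffeomorphically onto $\R^N_+\cap B_{r_0}(x)$, and
$$
|x-y|^{-N-\sigma}dy=(1+O(|x-z|))\,|x-z|^{-N-\sigma}dz .
$$
The image of $B_\delta(x)$ differs from $B_\delta(x)$ by a set of measure $O(\delta^{N+1})$. This set contributes $O(\delta^{2-\sigma})$ to the integral, so principal values are preserved.

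The censored operator of $\R^N_+$ applied to $F(z_N)$ equals $L_1F$. The error due to the factor $O(|x-z|)$, and the part of the flat integral outside $B_{r_0}(x)$, are both bounded by
$$
C\int_{\R^N_+}\frac{|F(z_N)-F(r)|}{|x-z|^{N+\sigma-1}}dz=Cr^{1-\sigma}\int_0^\infty\frac{|F(rt)-F(r)|}{|t-1|^\sigma}dt\le CAr^{2-\sigma}.
$$
The integral over $\Omega\setminus\mathcal U$ is at most $C\int_\Omega|F(d)-F(r)|\le CAr^{1-q'}\le CAr^{2-\sigma}$.
\end{proof}

It follows that, locally uniformly for $1-\sigma<\re p<1$,
\begin{equation}\label{LG}
L[G_p(d)]=-\Lambda(p)\,d^{-p-\sigma}+O(d^{1-\re p-\sigma})\quad\mbox{in }\Omega .
\end{equation}
When $m>s+1/2$ we set $\Phi=aG_\gamma(d)$ and $\cL_0=L+H'(D\Phi)\cdot D$. Near the boundary $H'(D\Phi)=-\Lambda(\beta)d^{1-\sigma}Dd$. Hence \eqref{LG} gives
\begin{equation}\label{L0}
\begin{split}
L\Phi+H(D\Phi)&=O(d^{1-\gamma-\sigma}),\\
\cL_0[G_p(d)]&=(\Lambda(\beta)-\Lambda(p))\,d^{-p-\sigma}+O(d^{1-\re p-\sigma}).
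\end{split}
\end{equation}

The next barrier is bounded, and it follows $\Phi$ outside a layer of width $\ell$. For $\epsilon>0$ and $\ell\in(0,1]$, let $n=1+\gamma/\epsilon$ and
$$
F_\ell(r)=a\int_r^1\frac{t^{-\gamma-1}}{(1+\zeta(t))^{n}}\,dt,\qquad\zeta(t)=(\ell/t)^\epsilon+t^\epsilon .
$$

\begin{lema}\label{layer}
Assume $m>s+1/2$. There is $\epsilon\in(0,\sigma-1)$, with $\epsilon<\gamma$ if $\gamma>0$, such that for every $\tilde g\in C^2(\bar\Omega)$ the function $W=\tilde g+F_\ell(d)$ satisfies
\begin{equation}\label{subW}
LW+H(DW)\le C-b\,d^{\epsilon-\sigma}\quad\mbox{in }\Omega,
\end{equation}
with $C,b$ independent of $\ell$. Moreover, for $0<r\le1$,
\begin{align}
0\le F_\ell(0)-F_\ell(r)&\le C\ell^{-\gamma}(r/\ell)^\epsilon,\label{F1}\\
0\le aG_\gamma(r)-F_\ell(r)&\le\left\{\begin{array}{ll}
Cr^{-\gamma}\min\{1,(\ell/r)^\epsilon+r^\epsilon\}&\mbox{if }\gamma>0,\\
C+a\log_+(\ell/r)&\mbox{if }\gamma=0.\end{array}\right.\label{F2}
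\end{align}
Finally, for every $M>0$ there is $K>1$ such that, for all small $\ell$,
\begin{equation}\label{F3}
F_{K\ell}(0)+M\le aG_\gamma(\ell)\le F_{\ell/K}(0)-M .
\end{equation}
\end{lema}

\begin{proof}
Fix $0<\epsilon_0<\min\{1-\gamma,\sigma-1\}$ and let $\epsilon\le\epsilon_0$. Write $F=F_\ell$, fix $r\in(0,1]$, and set $\tau=1/(1+\zeta(r))$ and $k=n(1-\tau)$. With $Q(y)=[(1+\zeta(r))/(1+\zeta(ry))]^n$, we have
$$
-L_1F(r)=|F'(r)|r^{1-\sigma}J[Q],\qquad J[Q]:=C_{1,s}\PV\int_0^\infty\Big(\int_t^1y^{-\gamma-1}Q(y)\,dy\Big)\frac{dt}{|t-1|^{1+\sigma}} .
$$
Note that $J[y^{\gamma-p}]=\Lambda(p)$. Also, $J$ decreases if its argument is lowered on $(0,1)$ and raised on $(1,\infty)$. Since $t^\epsilon\zeta(t)$ is increasing, this happens when we replace $Q$ by
$$
Q_0(y)=(\tau+(1-\tau)y^{-\epsilon})^{-n},
$$
and again when we replace $Q_0$ by $y^{\gamma+\epsilon}$. Thus $J[Q]\ge J[Q_0]\ge\Lambda(-\epsilon_0)>0$.

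For $y<1$, convexity gives $0\le1-Q_0\le k(y^{-\epsilon}-1)$. For $y>1$, the inequality of the means gives $1\le Q_0\le y^{\epsilon k}$, where $\epsilon k\le\gamma+\epsilon$. Hence
$$
|Q_0(y)-1|\le\epsilon k|\log y|\max\{y^{-\epsilon_0},y^{\gamma+\epsilon_0}\},
$$
and so $J[Q_0]\ge\Lambda(\gamma)-C_*\epsilon k$, with $C_*$ independent of $\epsilon$. On the other hand,
$$
|F'(r)|^{m-1}=\Lambda(\gamma)r^{1-\sigma}\tau^{n(m-1)}\le\Lambda(\gamma)r^{1-\sigma}e^{-(m-1)k}.
$$
We now fix $\epsilon$ so small that
$$
\max\{\Lambda(-\epsilon_0),\Lambda(\gamma)-C_*\epsilon k\}-\Lambda(\gamma)e^{-(m-1)k}\ge b\min\{1,k\}\quad\mbox{for all }k\ge0 .
$$
This is possible by using the first entry of the maximum for large $k$ and the second for bounded $k$. Since $\min\{1,k\}\ge1-\tau$, we obtain
$$
L_1F(r)+|F'(r)|^m\le-b(1-\tau)|F'(r)|r^{1-\sigma}.
$$

We have $Q\le2^n$ on $(0,1)$ and $Q\le y^{\gamma+\epsilon}$ on $(1,\infty)$. So Lemma~\ref{flat} applies with $A=2^n|F'(r)|$, and its error is absorbed for small $r$ because $1-\tau\ge r^\epsilon/2$. Treating $r\ge\ell$ and $r<\ell$ separately, we see that $(1-\tau)|F'(r)|\ge br^{\epsilon-1}$. This proves \eqref{subW} near $\partial\Omega$ when $\tilde g=0$. Adding $\tilde g$ changes the left side by $O(d^{1-\sigma})$, since $|F'(r)|^{m-1}\le Cr^{1-\sigma}$. Away from $\partial\Omega$, it suffices to note that $F_\ell(d)$ is bounded in $C^2_{loc}\cap L^1$ uniformly in $\ell$.

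Estimates \eqref{F1} and \eqref{F2} follow by integrating $(1+\zeta)^{-n}\le(t/\ell)^{\gamma+\epsilon}$ and $1-(1+\zeta)^{-n}\le\min\{1,n\zeta\}$. For small $\ell$, $F_\ell(0)$ is comparable to $\ell^{-\gamma}$ if $\gamma>0$, and equals $-a\log\ell+O(1)$ if $\gamma=0$. This gives \eqref{F3}.
\end{proof}

If $m\le s+1/2$, we let $F_\ell$ be the barrier built for the exponent $\sigma$. Then \eqref{subW} still holds, because $|X|^m\le1+|X|^\sigma$.

\subsection{Regularity estimates.}\label{secreg}
We use two known facts for bounded continuous functions on $\R^N$.
\begin{itemize}
\item A viscosity solution of $(-\Delta)^sv+|Dv|^m=k$ in a ball, with $k$ bounded and continuous, is Lipschitz in any smaller concentric ball. The bound depends on $v$ and $k$ only through their sup norms \cite[Theorem 2.1]{BT}.
\item If $|(-\Delta)^sv|\le M$ in $B_1$ in the viscosity sense, then $\|v\|_{C^{1,\alpha}(B_{1/2})}\le C(\|v\|_\infty+M)$. If $(-\Delta)^sv$ is H\"older continuous, then $v$ is classical. See \cite{RS,FR}.
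\end{itemize}
In the next lemma $\Omega$ may also be a half-space. For $B_{4r}(x)\subset\Omega$, let
$$
\|v\|_{x,r}=\sup_{B_{2r}(x)}|v|+r^\sigma\int_{\Omega\setminus B_{2r}(x)}\frac{|v(y)|}{|x-y|^{N+\sigma}}dy .
$$

\begin{lema}\label{reg}
$(i)$ Let $v\in C(\Omega)$ be a viscosity solution of $Lv+H(Dv)=k$, with $k$ continuous and $\|v-v(x)\|_{x,r}+r^\sigma\sup_{B_{2r}(x)}|k|\le Mr^{-\gamma}$. Then
$$
\sup_{B_{r/2}(x)}|Dv|+r^\alpha[Dv]_{C^\alpha(B_{r/2}(x))}\le C(M)\,r^{-\gamma-1}.
$$
If $k$ is locally H\"older continuous, then $v$ is classical.

\noindent
$(ii)$ If $v$ is classical and $|Lv|\le Mr^{1-\sigma}|Dv|+M'$ in $B_{2r}(x)$, then
$$
r|Dv(x)|\le C(M)(\|v\|_{x,r}+r^\sigma M').
$$
\end{lema}

\begin{proof}
The scaling $r^\gamma(v(x+r\,\cdot)-v(x))$ preserves the operator in $(i)$, so we may take $r=1$. Multiply $v$ by a cutoff supported in $B_2$ and equal to $1$ on $B_{7/4}$. In $B_{3/2}$, the full fractional Laplacian of the product differs from $Lv$ by a smooth function and a smooth multiple of $v$, both bounded by $C\|v\|_{x,1}$. Now $(i)$ follows by applying the two facts in turn. Part $(ii)$ follows from the second fact and the usual interpolation and absorption of the gradient term.
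\end{proof}

\subsection{Comparison and existence.}
Let $k_0=C_{N,s}\,\mathrm{diam}(\Omega)^{-N-\sigma}$ and $\lambda=k_0|\Omega|$. The operator
$$
\cF[v]:=Lv+\lambda\bar v+H(Dv)
$$
can be written as
\begin{equation}\label{split}
\cF[v]=\lambda v+\PV\int_\Omega(v(x)-v(y))\Big(\frac{C_{N,s}}{|x-y|^{N+\sigma}}-k_0\Big)dy+H(Dv).
\end{equation}
The kernel here is nonnegative, so $\cF$ is a discounted elliptic operator. We define its viscosity sub- and supersolutions through \eqref{split}. For continuous functions, it is equivalent to regard $\lambda\bar v$ as a datum. For classical $v$, \eqref{split} gives
\begin{equation}\label{MP}
Lv(x)+\lambda\bar v\ge\lambda v(x)\quad\mbox{if }v(x)=\max_\Omega v .
\end{equation}

\begin{prop}\label{wp}
Consider the equation in \eqref{CP}, the equation $v_t+\cF[v]=f$, or the equation $\cF[v]=f$. A bounded upper semicontinuous subsolution lies below a bounded lower semicontinuous supersolution if it does so on the (parabolic) boundary. Moreover, \eqref{CP} has a unique solution $u\in C(\bar\Omega\times[0,\infty))$.
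\end{prop}

\begin{proof}
We follow the doubling argument of \cite{BI}. In the parabolic cases, first subtract $\delta/(T-t)$ from the subsolution. If the difference has a positive maximum, the maximum points of the doubled function converge along a subsequence to a point with $x\in\Omega$. The gradient terms cancel. For jumps shorter than $d(x)/2$ the kernel is translation invariant, so the difference of the nonlocal terms has the right sign. For longer jumps the kernel is bounded and continuous, and Fatou's lemma gives the right sign in the limit. The time penalization, or the term $\lambda v$, then gives a contradiction.

Existence on $[0,T]$ follows from Perron's method \cite{BCI} once we have barriers. Take $\tilde g\in C^2(\bar\Omega)$ with $|\tilde g-u_0|\le\delta$, and let $M(t)=\|u_0\|_\infty+t\|f\|_\infty$. On the lateral boundary we use
$$
\max\{\tilde g-\delta+F_\ell(d)-F_\ell(0),\,-M(t)\}\quad\mbox{and}\quad\min\{\tilde g+\delta+Ad^\epsilon,\,M(t)\}.
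$$
By \eqref{subW} and \eqref{LG}, the first entries are a subsolution and a supersolution in a strip $\{d<\delta_1\}$ independent of $\ell\le1$ and $A\ge1$. For $\ell$ small and $A$ large, they are inactive outside this strip. At $(x_0,0)$ with $x_0\in\Omega$ we use $u_0(x_0)\pm(\delta+\chi+Ct)$. Here $\chi\ge0$ is smooth, vanishes at $x_0$, and equals $2\|u_0\|_\infty$ outside a small ball.
\end{proof}

\section{The discounted problem.}\label{secdisc}

For $R\in\R$ we consider
\begin{equation}\label{PR}\tag{${\bf P_R}$}
\cF[\phi_R]=f\quad\mbox{in }\Omega,\qquad\phi_R=g+R\quad\mbox{on }\partial\Omega .
\end{equation}
With $c_R:=\lambda\bar\phi_R$, the equation reads $L\phi_R+H(D\phi_R)=f-c_R$.

\begin{prop}\label{family}
Problem \eqref{PR} has a unique solution $\phi_R\in C(\bar\Omega)$, and it is classical. The map $R\mapsto\phi_R(x)$ is nondecreasing, concave and $1$-Lipschitz. The map $R\mapsto c_R$ is a concave, Lipschitz, increasing bijection from $\R$ onto $(-\infty,c)$, where $c:=\sup_Rc_R$ does not depend on $g$. Problem \eqref{D} is solvable if and only if $\rho<c$, and then its only solution is $\phi_R-R$ with $c_R=\rho$.
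\end{prop}

\begin{proof}
Take $\tilde g\in C^2(\bar\Omega)$ with $|\tilde g-g|\le\delta$ on $\partial\Omega$. By \eqref{subW} and the uniform $L^1$ bound on $F_\ell(d)$, there is $K_0=K_0(\tilde g)$ such that
\begin{equation}\label{subF}
\tilde g+F_\ell(d)-K'\ \mbox{ is a subsolution for all }\ell\in(0,1]\mbox{ and }K'\ge K_0 .
\end{equation}
For small $\ell$ we may take $K'=F_\ell(0)-R+\delta$, which gives a lower barrier. As in Proposition~\ref{wp}, an upper barrier is
\begin{equation}\label{supF}
\min\{\tilde g+\delta+R+Ad^\epsilon,\ \max\{R,0\}+C\},
\end{equation}
with $A$ and $C$ independent of $R\ge0$. Perron's method, comparison and Lemma~\ref{reg} give existence, uniqueness and regularity.

Monotonicity and the Lipschitz bound follow by comparison. So does concavity, because convex combinations of solutions are subsolutions. Comparison also shows that changing $g$ has no more effect than a bounded shift of $R$, so $c$ does not depend on $g$. Different values of $R$ give different boundary values, hence $c_R$ is strictly increasing. By concavity, $c_R\to-\infty$ as $R\to-\infty$.

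Finally, if $U$ solves \eqref{D}, choose $R$ with $\lambda(\bar U+R)=\rho$. Then $U+R$ solves \eqref{PR}, and $\rho=c_R$.
\end{proof}

The barrier in the next proof is that of \cite[Lemma 2.2]{QT}, which follows \cite{RT}.

\begin{prop}\label{smallm}
If $m\le s+1/2$, then $c=+\infty$.
\end{prop}

\begin{proof}
Suppose $c<\infty$. Then $\phi_R\ge-C_1$ and $L\phi_R+H(D\phi_R)\ge-C_1$ for all $R\ge0$. Let $Z=b_1r^{-\gamma}(1-(d/r)^\alpha)$, with $b_1$ and $r$ small. In $\{d<r\}$, \eqref{LG} gives $LZ\le-\frac12\Lambda(-\alpha)|DZ|d^{1-\sigma}$, while $|DZ|^{m-1}\le(\alpha b_1)^{m-1}d^{1-\sigma}$. Hence, for a suitable $b_1$ and all small $r$,
$$
LZ+H(DZ)\le-br^{-\gamma-\sigma}<-C_1\quad\mbox{in }\{d<r\}.
$$
For large $R$, the function $Z-C_1-\phi_R$ is nonpositive on $\partial\Omega$ and in $\{d\ge r\}$. By the last inequality it has no positive maximum in $\{d<r\}$. Taking $r=2d(x)$, we get $\sup_R\phi_R\ge bd^{-\gamma}-C_1$ near $\partial\Omega$. Since $\gamma\ge1$, monotone convergence gives $c=+\infty$, a contradiction.
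\end{proof}

From here to the end of Section~\ref{secerg} we assume $m>s+1/2$. For large $R$ we define the width $\ell=\ell(R)$ of the boundary layer by
$$
R=aG_\gamma(\ell).
$$

\begin{prop}\label{bounds}
There are $C,K$ such that, for large $R$,
\begin{gather}
F_{K\ell}(d)-C\le\phi_R\le\min\{\Phi,R\}+C,\label{two}\\
|D\phi_R(x)|+d(x)^\alpha[D\phi_R]_{C^\alpha(B_{d(x)/8}(x))}\le Cd(x)^{-\gamma-1}.\label{grad}
\end{gather}
If $\tilde g\in C^2(\bar\Omega)$ and $|\tilde g-g|\le\delta$ on $\partial\Omega$, then for large $R$,
\begin{equation}\label{mod}
|\phi_R-R-\tilde g|\le\delta+C(\tilde g)\,\ell^{-\gamma}(d/\ell)^\epsilon .
\end{equation}
As $R\to\infty$, $\phi_R$ increases to a classical solution $\phi$ of \eqref{E}, with $c=\lambda\bar\phi<\infty$. It satisfies \eqref{grad}. The function $w:=\phi-\Phi$ is $O(d^{\epsilon-\gamma})$ if $\gamma>0$, and is bounded if $\gamma=0$.
\end{prop}

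\begin{proof}
Choose $q$ with $\max\{1-\sigma,\gamma-1\}<q<0$, and let $W=\Phi+G_q(d)$. By convexity and \eqref{L0},
$$
LW+H(DW)\ge bd^{-q-\sigma}-Cd^{1-\gamma-\sigma}-C\ge-C.
$$
So $W+C$ is a classical supersolution of $\cF=f$ which blows up on $\partial\Omega$, and \eqref{MP} gives $\phi_R\le W+C$. Since $G_q(d)$ is bounded, this and \eqref{supF} give the upper bound in \eqref{two}. The lower bound follows from \eqref{subF} with $\tilde g=0$ and the first inequality in \eqref{F3}.

The upper bound in \eqref{mod} comes from \eqref{supF}. By the second inequality in \eqref{F3}, the function $\tilde g-\delta+R+F_{\ell/K}(d)-F_{\ell/K}(0)$ is a subsolution when $K$ is large. With \eqref{F1}, this gives the lower bound.

By \eqref{two} and \eqref{F2}, $|\phi_R|\le Cd^{-\gamma}$ if $\gamma>0$, and $\phi_R=-a\log(d+\ell)+O(1)$ if $\gamma=0$. In the second case, $|\phi_R(y)-\phi_R(x)|\le C+a|\log(d(y)/d(x))|$. In both cases \eqref{tail} gives $\|\phi_R-\phi_R(x)\|_{x,d(x)/4}\le Cd(x)^{-\gamma}$, and Lemma~\ref{reg} gives \eqref{grad}. The claims about $\phi$ follow from stability, dominated convergence, and the limit $\ell\to0$ in \eqref{two} and \eqref{F2}.
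\end{proof}

\section{The ergodic problem}\label{secerg}

We now determine the rate at which $\eta(R):=c-c_R$ tends to zero. Let
$$
\cL=L+H'(D\phi)\cdot D,\qquad z_R=\phi-\phi_R\ge0,\qquad \cB_R=\cB(D\phi,D\phi_R).
$$
Subtracting the equations for $\phi$ and $\phi_R$ gives
\begin{equation}\label{eqz}
\cL z_R+\eta(R)=\cB_R,\qquad\eta(R)=\lambda\bar z_R .
\end{equation}

\subsection{Boundary behavior of the gradient.}

\begin{prop}\label{gradasym}
There is $\alpha_0\in(0,1)$ such that $|D\phi-D\Phi|\le Cd^{-\gamma-1+\alpha_0}$. If $m=2s$, then $w=\phi-\Phi$ extends continuously to $\bar\Omega$.
\end{prop}

\begin{proof}
It suffices to find $\iota>0$ with $\osc_{B_{d(x)/8}(x)}w\le Cd(x)^{\iota-\gamma}$, and to interpolate with the $C^\alpha$ bound for $Dw$ given by \eqref{grad}. For $\gamma>0$ this is in Proposition~\ref{bounds}.

Let $\gamma=0$, so that $m=\sigma$. We prove a decay of the oscillation at boundary points, adapting the argument of Silvestre \cite{Sil}. By \eqref{breg} and \eqref{L0},
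\begin{equation}\label{ineqw}
|\cL_0w|\le C|Dw|^\sigma+Cd^{1-\sigma}.
\end{equation}
Fix $x'\in\partial\Omega$. Let $D_r=\Omega\cap B_r(x')$, $M=1+\osc_\Omega w$, $r_j=4^{-j}r_0$ and $\omega_j=4^{-j\iota}M$. The constants $\vartheta,\iota,r_0$ are small and independent of $x'$, with $4^{-\iota}\ge1-\vartheta$ and $r_0\le\vartheta$. We construct nested intervals $I_j$ of length $\omega_j$ with $w(\Omega)\subset I_0$ and $w(D_{r_j})\subset I_j$. This gives both claims.

Suppose $I_0,\dots,I_j$ are given. Write $r=r_j$ and $\omega=\omega_j$, so that $r\le\vartheta\omega$. Subtract the midpoint of $I_j$ from $w$. Then
$$
|w|\le\omega/2\ \mbox{ in }D_r,\qquad|w(y)|\le\omega\big((4|y-x'|/r)^\iota-1/2\big)\ \mbox{ in }\Omega\setminus D_r .
$$
Since \eqref{ineqw} is invariant under $w\mapsto-w$, we may assume $w\le0$ on at least half of $D_r$. It is enough to show that $w\le(1/2-\vartheta)\omega$ in $D_{r/4}$.

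Suppose not. Take a smooth $\chi:\R^N\to[0,1]$ with $\chi=0$ in $B_{1/4}$ and $\chi=1$ outside $B_{1/2}$, and set
$$
\psi=\vartheta\omega\Big(3\chi\Big(\frac{\cdot-x'}r\Big)-(d/r)^\alpha\Big)+\delta G_0(d).
$$
For small $\delta>0$ we have $S:=\sup_{D_r}(w-\psi)>(1/2-\vartheta)\omega$. On $D_r\setminus D_{r/2}$ we have $w-\psi\le(1/2-2\vartheta)\omega$, and $w-\psi\to-\infty$ at $\partial\Omega$. So $S$ is attained at some $x\in D_{r/2}$.

The function $S-(w-\psi)$ is nonnegative in $D_r$, and is at least $\omega/4$ on half of $D_r$. Outside $D_r$ it is at least $-\omega[(4\varrho)^\iota-1+\vartheta+\vartheta\varrho^\alpha]$, where $\varrho=|y-x'|/r$. Hence, for small $\vartheta$ and $\iota$,
$$
\cL_0(w-\psi)(x)=L(w-\psi)(x)\ge b\,\omega r^{-\sigma},
$$
with $b$ independent of $\vartheta$ and $\iota$. Put $t=d(x)/r\le1$. Using \eqref{L0} with $p=-\alpha$ and $p=0$, we find at $x$ that
\begin{align*}
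\cL_0\psi&\ge\vartheta\omega r^{-\sigma}(bt^{\alpha-\sigma}-Ct^{1-\sigma})+b\delta d^{-\sigma},\\
|Dw|^\sigma=|D\psi|^\sigma&\le C(\vartheta\omega)^\sigma r^{-\sigma}t^{\alpha-\sigma}+C\delta^\sigma d^{-\sigma}.
\end{align*}
Also $d^{1-\sigma}\le\vartheta\omega r^{-\sigma}t^{1-\sigma}$. Inserting these bounds in \eqref{ineqw}, we get for small $\vartheta$ and $\delta$ that
$$
b\le\vartheta\sup_{0<t\le1}\big(Ct^{1-\sigma}-\tfrac b2t^{\alpha-\sigma}\big)\le C\vartheta.
$$
This is false for small $\vartheta$.
\end{proof}

Let $\alpha_1=(m-1)\alpha_0$. Then $|H'(D\phi)-H'(D\Phi)|\le Cd^{1-\sigma+\alpha_1}$. For $\xi\in C^2(\bar\Omega)$ and $0<\re p<1$ we deduce
\begin{equation}\label{mellin}
\cL[\xi d^{-p}]=p(\Lambda(\beta)-\Lambda(p))\,\xi d^{-p-\sigma}+e_p,\qquad|e_p|\le Cd^{-\re p-\sigma+\alpha_1},
\end{equation}
locally uniformly in $p$, with $e_p(x)$ holomorphic in $p$. For $\xi=1$ this follows from \eqref{L0}. For general $\xi$ there are two further terms,
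$$
d^{-p}H'(D\phi)\cdot D\xi\quad\mbox{and}\quad C_{N,s}\PV\int_\Omega\frac{(\xi(x)-\xi(y))\,d(y)^{-p}}{|x-y|^{N+\sigma}}dy.
$$
Both are $O(d^{1-\re p-\sigma})$. For the second, use Taylor's formula in $B_{d(x)/2}(x)$ and \eqref{tail} with $\tau=\sigma-1$ outside this ball.

\subsection{The invariant measure.}
Let $\mathcal X$ be the space of $k\in C(\Omega)$ such that $|k|\le Cd^{-p-\sigma}$ for some $p<\beta$. Let $\cD$ be the space of classical $v$ such that $\cL v\in\mathcal X$ and $|v|\le Cd^{-p}$ for some $p<\beta$.

\begin{lema}\label{inv}
There is a probability measure $\mu$ on $\Omega$ such that $\mathcal X\subset L^1(\mu)$ and $\int\cL v\,d\mu=0$ for all $v\in\cD$.
\end{lema}

\begin{proof}
For $p\in(0,\beta)$, \eqref{mellin} gives $d^{-p}\in\cD$ and $\cL d^{-p}\ge bd^{-p-\sigma}-C$. Hence
$$
\mathcal Q(k)=\inf_{v\in\cD}\sup_\Omega\,(k+\cL v)<+\infty\quad\mbox{for }k\in\mathcal X.
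$$
Let $v\in\cD$ and take $p<\beta$ close to $\beta$. For $\delta>0$, the function $v-\delta d^{-p}$ has an interior maximum, at which $\cL v\ge\delta\cL d^{-p}\ge-C\delta$. Thus $\mathcal Q(0)=0$, and $\mathcal Q$ is finite and sublinear.

By the Hahn-Banach theorem there is a linear functional $\mu\le\mathcal Q$ on $\mathcal X$. It satisfies $\mu(k)\le\sup k$ and $\mu(\pm\cL v)\le0$. So it is positive, $\mu(1)=1$, and $\mu(\cL v)=0$. On $C_c(\Omega)$ it is given by a Radon measure. Every $k\in\mathcal X$ is $o(d^{-p-\sigma})$ at the boundary for some $p<\beta$, and $\mu(d^{-p-\sigma})<\infty$. A cutoff argument therefore extends the representation to $\mathcal X$.
\end{proof}

We recall the Wiener-Ikehara theorem \cite[Chapter III]{Kor}. Let $A$ be nondecreasing and right-continuous, with $A=0$ on $(-\infty,0)$. Suppose that $\int e^{-z\tau}dA(\tau)$ converges for $\re z>1$, and that its difference with $A_0/(z-1)$ extends continuously to $\re z\ge1$. Then $e^{-\tau}A(\tau)\to A_0$ as $\tau\to\infty$.

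\begin{prop}\label{tailmu}
We have $\mu(\{r\le d<2r\})\le Cr^{\beta+\sigma}$ for all $r>0$. There is a nonzero finite measure $\nu\ge0$ on $\partial\Omega$ such that, for all $\Gamma\in C_c(\bar\Omega\times(0,\infty))$,
\begin{equation}\label{vague}
\lim_{\ell\to0}\ell^{-\beta-\sigma}\int_\Omega\Gamma\Big(x,\frac{d(x)}\ell\Big)d\mu=\int_{\partial\Omega}\int_0^\infty\Gamma(x',y)\,y^{\beta+\sigma-1}dy\,d\nu(x').
\end{equation}
\end{prop}

\begin{proof}
Let $\xi\in C^2(\bar\Omega)$ be positive. The function $M(p)=\int\xi d^{-p-\sigma}d\mu$ is holomorphic for $\re p<\beta$. By \eqref{mellin}, $E(p)=\int e_p\,d\mu$ is holomorphic in the larger strip $0<\re p<\min\{1,\beta+\alpha_1\}$. Applying Lemma~\ref{inv} to the real and imaginary parts of $\xi d^{-p}$, we get
$$
M(p)=\frac{-E(p)}{p(\Lambda(\beta)-\Lambda(p))},\qquad0<\re p<\beta .
$$
Set $\nu(\xi)=-E(\beta)/(\beta\Lambda'(\beta))$. By Lemma~\ref{lemLambda}, $M(p)-\nu(\xi)/(\beta-p)$ extends continuously to $\re p=\beta$. In particular $\nu(\xi)\ge0$. Now $M(\beta+1-z)$ is the Laplace-Stieltjes transform of $A(\tau)=\int_{\{d\ge e^{-\tau}\}}\xi d^{-\beta-\sigma-1}d\mu$. The Wiener-Ikehara theorem gives
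\begin{equation}\label{WI}
\lim_{r\to0}\ r\int_{\{d\ge r\}}\xi\,d^{-\beta-\sigma-1}d\mu=\nu(\xi).
\end{equation}
Thus $\nu$ is a positive linear functional. It extends to a measure on $\bar\Omega$, which is carried by $\partial\Omega$. Taking $\xi=1$ gives the bound on $\mu(\{r\le d<2r\})$. Subtracting \eqref{WI} at $r=\ell y_1$ and at $r=\ell y_2$ gives \eqref{vague} for $\Gamma=\xi(x)y^{-\beta-\sigma-1}\mathbf 1_{[y_1,y_2)}(y)$. The general case follows by approximation.

It remains to show that $\nu(1)>0$, that is, $\int\cL d^{-\beta}d\mu<0$. Let $\psi=d^{-\beta}-d^{-p}$, with $\max\{0,\beta-\alpha_1\}<p<\beta$. By \eqref{mellin}, for large $K$ we have $\cL\psi\le0$ on $\{\psi>K\}$, and also $\mu(\{\psi<K\})>0$. Take a smooth convex $\Theta$ with $\Theta=0$ on $(-\infty,K]$ and $\Theta'=1$ on $[K+1,\infty)$. By convexity,
$$
\cL[\Theta(\psi)]\le\Theta'(\psi)\cL\psi\le0\quad\mbox{in }\Omega.
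$$
On $\{\psi<K\}$ we have $\cL[\Theta(\psi)]<0$, because there $\Theta(\psi)$ is at its minimum and it is not constant in $\Omega$. Finally, $\Theta(\psi)-d^{-\beta}\in\cD$. Hence $\int\cL d^{-\beta}d\mu=\int\cL[\Theta(\psi)]d\mu<0$.
\end{proof}

\subsection{The boundary layer.}

\begin{lema}\label{zbound}
For every $p\in(\gamma,\beta)$ and all large $R$,
\begin{equation}\label{zest}
0\le z_R\le C\ell^{p-\gamma}d^{-p},\qquad0\le\cB_R\le Cd^{-\gamma-\sigma}\min\{1,(\ell/d)^{m(p-\gamma)}\}.
\end{equation}
\end{lema}

\begin{proof}
Let $b_p=(\Lambda(\beta)-\Lambda(p))/2$. By \eqref{mellin}, there is $K_p\ge1/p$ such that $\psi=G_p(d)+K_p$ satisfies $\cL\psi+\lambda\bar\psi\ge b_pd^{-p-\sigma}$ in $\Omega$. We claim that $z_R\le A\ell^{p-\gamma}\psi$ for some $A$ and all large $R$.

If not, the difference has a positive maximum at some $x\in\Omega$. By \eqref{MP}, \eqref{eqz} and \eqref{breg}, at $x$ we have
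$$
b_pA\ell^{p-\gamma}d^{-p-\sigma}\le\cB_R\le C(A\ell^{p-\gamma}d^{-p-1})^m,
$$
with $C$ independent of $p$. Put $y=d(x)/\ell$ and $\tau_p=(b_p/C)^{1/(m-1)}$. Since $\psi\ge d^{-p}/p$, we obtain
\begin{equation}\label{touch}
\tau_p\le Ay^{\gamma-p}<p\,d(x)^\gamma z_R(x).
\end{equation}

Let $\gamma>0$. By \eqref{two} and \eqref{F2}, $d^\gamma z_R\le C\min\{1,y^{-\epsilon}+d^\epsilon\}$. For fixed $A$, the first inequality in \eqref{touch} bounds $y$, so $d(x)=\ell y\to0$ as $R\to\infty$. For large $R$ we then get $y^{-\epsilon}\ge\tau_p/(2C)$. Thus $y\le Y$, with $Y$ independent of $A$. Now \eqref{touch} gives $A\le CY^{p-\gamma}$, which is false for large $A$.

Let $\gamma=0$. Now $z_R\le C+a\log_+(1/y)$. If $p=p_0$ is so small that $p_0C<\tau_{p_0}$, then \eqref{touch} forces $y\le1$. Hence $A\le p_0y^{p_0}(C+a\log(1/y))$, which is false for large $A$. So $z_R\le C(\ell/d)^{p_0}$. For general $p$, this bound and \eqref{touch} give $y\le Y$ with $Y$ independent of $A$, and we conclude in the same way. The claim is proved.

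By \eqref{grad}, $|Lz_R|\le Cd^{1-\sigma}|Dz_R|+\eta(R)$, and $\eta(R)=\lambda\bar z_R\le C\ell^{p-\gamma}$. Lemma~\ref{reg}$(ii)$ and \eqref{tail} give $|Dz_R|\le C\ell^{p-\gamma}d^{-p-1}$. The bound on $\cB_R$ follows from this, \eqref{grad} and \eqref{breg}.
\end{proof}

The layer is identified by the following Liouville theorem.

\begin{lema}\label{liouville}
Given $k\in\R$, there is at most one classical solution of
$$
(-\Delta)^s_{\R^N_+}V+|DV|^m=0\quad\mbox{in }\R^N_+
$$
such that $V-aG_\gamma(1+y_N)$ is bounded and, uniformly in $y'$,
$$
V\to0\ \mbox{ as }y_N\to0,\qquad V-aG_\gamma(y_N)\to k\ \mbox{ as }y_N\to\infty.
$$
In particular, such a solution depends only on $y_N$. We denote it by $V_k(y_N)$.
\end{lema}

\begin{proof}
Let $V,\tilde V$ be two solutions with $S=\sup(V-\tilde V)>0$. Along a maximizing sequence, $y_N$ stays in a compact subset of $(0,\infty)$. Translate both solutions tangentially and pass to the limit, using Lemma~\ref{reg}. We obtain two classical solutions whose difference attains its supremum $S$ and tends to $0$ as $y_N\to0$. At the maximum point the gradients agree, while the nonlocal operator applied to the difference is positive. This contradicts the equation. The last claim follows by comparing $V$ with its tangential translates.
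\end{proof}

\begin{prop}\label{sharp}
As $R\to\infty$, we have $\eta(R)\sim\kappa R^{-\theta}$ if $m<2s$, and $\eta(R)\sim\kappa e^{-\beta R/a}$ if $m=2s$. Here
\begin{equation}\label{kappa}
\kappa=\left\{\begin{array}{ll}
I\,(a/\gamma)^\theta\,\nu(\partial\Omega)&\mbox{if }m<2s,\\[1mm]
I\int_{\partial\Omega}e^{\beta(w-g)/a}\,d\nu&\mbox{if }m=2s,
\end{array}\right.
\end{equation}
and the constant
$$
I=\int_0^\infty\cB\big(-ay^{-\gamma-1},V_0'(y)\big)\,y^{\beta+\sigma-1}dy\in(0,\infty)
$$
depends only on $s$ and $m$.
\end{prop}

\begin{proof}
By \eqref{eqz} and \eqref{zest}, $z_R\in\cD$. Integrating \eqref{eqz} against $\mu$ gives the exact formula
\begin{equation}\label{exact}
\eta(R)=\int_\Omega\cB_R\,d\mu .
\end{equation}

We next find the limit of $\cB_R$ in the layer. For $x'\in\partial\Omega$, put $k(x')=0$ if $\gamma>0$, and $k(x')=w(x')-g(x')$ if $\gamma=0$. Let $R_j\to\infty$ and $\ell_j=\ell(R_j)$, and let $x_j'\to x'$ in $\partial\Omega$. Choose orthogonal maps $O_j$ sending $e_N$ to the inner normal at $x_j'$, and define
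$$
V^j(y)=\ell_j^\gamma\big(\phi_{R_j}(x_j'+\ell_jO_jy)-R_j-g(x')\big).
$$
The rescaled domains converge to $\R^N_+$. In them, $V^j$ solves the censored equation with a right-hand side of size $O(\ell_j^{\gamma+\sigma})$. By \eqref{two}, $V^j-aG_\gamma(1+d/\ell_j)$ is uniformly bounded. By \eqref{grad}, a subsequence converges in $C^1_{loc}(\R^N_+)$ to some $V$. By stability and Lemma~\ref{reg}, $V$ is a classical solution in $\R^N_+$.

Estimate \eqref{mod} gives $|V|\le2\delta+C_\delta y_N^\epsilon$ for every $\delta>0$. By Propositions~\ref{bounds} and~\ref{gradasym}, the same rescaling of $\phi$ converges in $C^1_{loc}$ to $aG_\gamma(y_N)+k(x')$. So \eqref{zest} gives $|V-aG_\gamma(y_N)-k(x')|\le Cy_N^{-p}$. By Lemma~\ref{liouville}, $V=V_{k(x')}$. This also proves that $V_0$ exists, because for $\gamma=0$ scaling and uniqueness give $V_k(y)=V_0(e^{-k/a}y)$.

Let $\Gamma(x',y)=\cB(-ay^{-\gamma-1},V_{k(x')}'(y))$. This function is continuous, and we extend it continuously to $\bar\Omega\times(0,\infty)$. Since the sequences above were arbitrary,
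$$
\ell^{\gamma+\sigma}\cB_R(x)-\Gamma(x,d(x)/\ell)\to0
$$
uniformly on each set $\{y_1\le d/\ell\le y_2\}$ with $0<y_1<y_2<\infty$.

Since $m>1$, we can choose $p<\beta$ with $m(p-\gamma)>\beta-\gamma$. By \eqref{zest} and Proposition~\ref{tailmu}, for every $i\in\mathbb Z$,
$$
\ell^{\gamma-\beta}\int_{\{2^i\le d/\ell<2^{i+1}\}}\cB_R\,d\mu\le C\,2^{i(\beta-\gamma)}\min\{1,2^{-im(p-\gamma)}\}.
$$
The right side is summable in $i$. Hence \eqref{exact} and \eqref{vague} give
$$
\lim_{R\to\infty}\ell^{\gamma-\beta}\eta(R)=\int_{\partial\Omega}\int_0^\infty\Gamma(x',y)\,y^{\beta+\sigma-1}dy\,d\nu(x')<\infty .
$$
The inner integral equals $I$ if $\gamma>0$. By scaling, it equals $Ie^{\beta k(x')/a}$ if $\gamma=0$. We have $I>0$, since otherwise $V_0'=-ay^{-\gamma-1}$ and $V_0$ would be unbounded near $0$. Finally, $\ell^{\beta-\gamma}\sim(a/\gamma)^\theta R^{-\theta}$ if $\gamma>0$, and $\ell^\beta=e^{-\beta R/a}$ if $\gamma=0$.
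\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo1}]
The first part follows from Propositions~\ref{family}, \ref{smallm} and~\ref{bounds}. Let $R_\rho$ be defined by $c_{R_\rho}=\rho$. Then $U_\rho+R_\rho=\phi_{R_\rho}\to\phi$ as $\rho\nearrow c$. The asymptotics of $R_\rho$ follow from $c-\rho=\eta(R_\rho)$ and Proposition~\ref{sharp}.
\end{proof}

\section{Large time behavior}\label{seclt}

\begin{proof}[Proof of Theorem~\ref{teo2}, part $(1)$]
Fix $\rho\in(0,c)$. Let $Y=U_0-U_\rho+M$, with $M$ so large that $Y\ge|u_0-U_0|$. Choose $b>0$ with $b\|Y\|_\infty\le\rho$, and set
$$
W^\pm=U_0\pm e^{-bt}Y=(1\pm e^{-bt})U_0\mp e^{-bt}(U_\rho-M).
$$
By the convexity of $H$,
$$
\pm\big(W^\pm_t+LW^\pm+H(DW^\pm)-f\big)\ge e^{-bt}(\rho-bY)\ge0 .
$$
Comparison gives $|u-U_0|\le e^{-bt}Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo2}, part $(2)$]
Now $c\le0$, so $m>s+1/2$ and $c_R<0$ for all $R$. The function $\eta$ is positive, convex and Lipschitz, and it decreases to $0$.

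\smallskip\noindent
\textit{Step 1: the function $h$.} Let $P$ solve
$$
P'=-c_P=|c|+\eta(P),\qquad P(0)=0,
$$
and put $h=-P$. This function does not depend on $u_0$, and $P\to\infty$.

If $c<0$, then $P\sim|c|t$ and $h(t)=ct-\int_0^t\eta(P)$. Proposition~\ref{sharp} gives the three stated asymptotics. If $c=0$, then $t=\int_0^{P(t)}dR/\eta(R)$. This gives $P^{1+\theta}\sim(1+\theta)\kappa t$ when $m<2s$, where $1+\theta=\beta/\gamma$. When $m=2s$ it gives $e^{\beta P/a}\sim\kappa\beta t/a$. In all cases there is $\iota>0$ with
\begin{equation}\label{decay}
\eta(P(t))\le Ct^{-\iota},
\end{equation}
and we may take $\iota=\theta$ if $c<0$ and $m<2s$.

\smallskip\noindent
\textit{Step 2: reduction to the discounted equation.} Choose $R_0\le0$ with $u_0+R_0\le\phi_0$. Let $R(t)$ solve $R'+\lambda R=-\lambda\bar u(t)$ with $R(0)=R_0$, and set $v=u+R(t)$. Then
\begin{equation}\label{system}
v_t+\cF[v]=f\ \mbox{ in }\Omega\times(0,\infty),\qquad v=g+R(t)\ \mbox{ on }\partial\Omega,\qquad R'=-\lambda\bar v .
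\end{equation}

Let $R^*(t)=\max\{0,\max_{[0,t]}R\}$. Comparison on $[0,t]$ gives $v(\cdot,t)\le\phi_{R^*(t)}$. Hence $R'(t)\ge-c_{R^*(t)}>0$. So $R$ is increasing, and the same inequality shows that it is unbounded. Let $t_1$ be the time at which $R(t_1)=0$. Comparison also gives $v\ge\phi_{R_0}-C$, so $R'\le C$.

Let $t\ge1$ and $0\le T\le t-t_1$. By \eqref{supF} and the last two bounds, $\phi_{R(t-T)}-v(\cdot,t-T)\le Ct$. For $\tau\in[t-T,t]$, the function $\phi_{R(t-T)}-Cte^{-\lambda(\tau-t+T)}$ solves the equation in \eqref{system}, and it lies below $v$ on the parabolic boundary. Therefore
\begin{equation}\label{sandwich}
\phi_{R(t-T)}-Cte^{-\lambda T}\le v(\cdot,t)\le\phi_{R(t)}.
\end{equation}
Taking $T=t/2$, we see that $v(\cdot,t)\to\phi$ locally uniformly and in $L^1(\Omega)$.

\smallskip\noindent
\textit{Step 3: $R$ follows $P$.} Put $e(t)=R'(t)+c_{R(t)}$. Taking means in \eqref{sandwich} gives
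$$
0\le e(t)\le\eta(R(t-T))-\eta(R(t))+Cte^{-\lambda T}.
$$
The first inequality implies $R(t)\ge P(t-t_1)$, so \eqref{decay} also holds for $R$. On $[2^j,2^{j+1}]$, with $j$ large, we take $T=j^2$. The integral of the difference telescopes, and
\begin{equation}\label{eint}
\int_{2^j}^{2^{j+1}}e\,dt\le\int_{2^j-j^2}^{2^j}\eta(R)\,dt+C4^je^{-\lambda j^2}\le Cj^22^{-j\iota}.
\end{equation}
Thus $e$ is integrable at infinity.

The difference $Z=R-P$ satisfies $Z'=\eta(R)-\eta(P)+e$. Since $\eta$ is decreasing, $|Z|'\le e$ for almost every $t\ge t_1$. Hence $|Z|$ converges. By continuity $Z$ converges too, and we call its limit $-K_\infty$. Since $u-h=v-Z$, this proves \eqref{conv}.

\smallskip\noindent
\textit{Step 4: $K_\infty=0$ when $c=0$.} Suppose $K_\infty\ne0$. Then $\eta(R)-\eta(P)=Z'-e$ eventually has constant sign, so it is integrable. Let $M=\sup|Z|$. By convexity, $|\eta(R)-\eta(P)|\ge|Z|\,|\eta'(P+M)|$, where $\eta'$ is the right derivative. By Proposition~\ref{sharp}, $P'=\eta(P)\le C\eta(P+M)$. Hence
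$$
\int^\infty|\eta'(P+M)|\,dt\ge C^{-1}\int^\infty\frac{|\eta'(r)|}{\eta(r)}\,dr=+\infty,
$$
a contradiction.

\smallskip\noindent
\textit{Step 5: the rate when $c<0$ and $m_*<m<2s$.} Here $1<\theta<\infty$. Integrating $R'=-c+\eta(R)+e$ from $t$ to $\infty$, we find a constant $K'$ such that
$$
u-ct-\phi-K'=(v-\phi)+\int_t^\infty(\eta(R)+e)\,d\tau .
$$
By \eqref{eint}, the integral of $e$ is $O(t^{-\theta}\log^2t)$. By \eqref{sandwich} and \eqref{zest}, $v-\phi=O(t^{1-p/\gamma})$ locally uniformly, for every $p\in(\gamma,\beta)$. For $p$ close to $\beta$, both terms are $o(t^{1-\theta})$. Finally, $R\sim|c|t$ gives
$$
\int_t^\infty\eta(R)\,d\tau\sim\frac{\kappa}{(\theta-1)|c|^\theta}\,t^{1-\theta}.
$$
This completes the proof.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BCCI} Barles, G., Chasseigne, E., Ciomaga, A., and Imbert, C. {\em Large time behavior of periodic viscosity solutions for uniformly parabolic integro-differential equations.} Calc. Var. Partial Differential Equations 50 (2014), 283--304.

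\bibitem{BCI} Barles, G., Chasseigne, E., and Imbert, C. {\em On the Dirichlet problem for second-order elliptic integro-differential equations.} Indiana Univ. Math. J. 57 (2008), 213--246.

\bibitem{BI} Barles, G., and Imbert, C. {\em Second-order elliptic integro-differential equations: viscosity solutions' theory revisited.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 567--585.

\bibitem{BKLT} Barles, G., Koike, S., Ley, O., and Topp, E. {\em Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians.} Calc. Var. Partial Differential Equations 54 (2015), 539--572.

\bibitem{BPT} Barles, G., Porretta, A., and Tchamba, T.T. {\em On the large time behavior of solutions of the Dirichlet problem for subquadratic viscous Hamilton-Jacobi equations.} J. Math. Pures Appl. 94 (2010), 497--519.

\bibitem{BT16} Barles, G., and Topp, E. {\em Lipschitz regularity for censored subdiffusive integro-differential equations with superfractional gradient terms.} Nonlinear Anal. 131 (2016), 3--31.

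\bibitem{BT} Biswas, A., and Topp, E. {\em Nonlocal ergodic control problem in $\R^d$.} Math. Ann. 390 (2024), 45--94.

\bibitem{BBC} Bogdan, K., Burdzy, K., and Chen, Z.-Q. {\em Censored stable processes.} Probab. Theory Related Fields 127 (2003), 89--152.

\bibitem{FR} Fern\'andez-Real, X., and Ros-Oton, X. {\em Integro-Differential Elliptic Equations.} Progress in Mathematics 350, Birkh\"auser, 2024.

\bibitem{Gh} Ghilli, D. {\em On Neumann problems for nonlocal Hamilton-Jacobi equations with dominating gradient terms.} Calc. Var. Partial Differential Equations 56 (2017), Paper No. 139.

\bibitem{Gol} Goldie, C.M. {\em Implicit renewal theory and tails of solutions of random equations.} Ann. Appl. Probab. 1 (1991), 126--166.

\bibitem{Kor} Korevaar, J. {\em Tauberian Theory: A Century of Developments.} Springer, 2004.

\bibitem{LL} Lasry, J.M., and Lions, P.L. {\em Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints.} Math. Ann. 283 (1989), 583--630.

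\bibitem{Num} Nummelin, E. {\em A splitting technique for Harris recurrent Markov chains.} Z. Wahrsch. Verw. Gebiete 43 (1978), 309--318.

\bibitem{Por} Porretta, A. {\em The ``ergodic limit'' for a viscous Hamilton-Jacobi equation with Dirichlet conditions.} Rend. Lincei Mat. Appl. 21 (2010), 59--78.

\bibitem{PV} Porretta, A., and V\'eron, L. {\em Asymptotic behaviour of the gradient of large solutions to some nonlinear elliptic equations.} Adv. Nonlinear Stud. 6 (2006), 351--378.

\bibitem{QT} Quaas, A., and Topp, E. {\em Ergodic pairs for fractional Hamilton-Jacobi equations on bounded domains: large solutions.} arXiv:2601.11241 (2026).

\bibitem{RS} Ros-Oton, X., and Serra, J. {\em Regularity theory for general stable operators.} J. Differential Equations 260 (2016), 8675--8715.

\bibitem{RT} Rossi, J.D., and Topp, E. {\em Large solutions for a class of semilinear integro-differential equations with censored jumps.} J. Differential Equations 260 (2016), 6872--6899.

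\bibitem{Sil} Silvestre, L. {\em H\"older estimates for solutions of integro-differential equations like the fractional Laplace.} Indiana Univ. Math. J. 55 (2006), 1155--1174.

\bibitem{T} Tchamba, T.T. {\em Large time behavior of solutions of viscous Hamilton-Jacobi equations with superquadratic Hamiltonian.} Asymptot. Anal. 66 (2010), 161--186.

\end{thebibliography}
\end{document}
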